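\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Sharp ABP estimates for weighted $1$-Laplacians]{Sharp Aleksandrov--Bakelman--Pucci and potential estimates for weighted $1$-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

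\begin{abstract}
We determine all pairs $(\alpha,q)$ for which the maximum of a viscosity subsolution of $|\nabla u|^\alpha\Delta_1u=f$ is controlled by $\|f^-\|_{L^q}$, and we find the best constants. We do the same for the class of all uniformly elliptic functions of the projected Hessian. The pair $(1/(n-1),n-1)$ is a recent theorem of Kitano. For the $1$-Laplacian, exponents below $n-1$ are admissible, and subsolutions obey a pointwise bound by a Wolff potential. In contrast, no estimate with a finite exponent holds for the normalized infinity Laplacian when $n\geq3$. This answers, in these dimensions, a question of Charro, De Philippis, Di Castro, and M\'aximo.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^n$, $n\geq2$, and let $\alpha>0$. We ask which integral norms of $f$ control the maximum of a subsolution of
\begin{equation}\label{model}
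|\nabla u|^{\alpha}\Delta_1u=f(x)\quad\text{in }\Omega,
\qquad \Delta_1u=\operatorname{div}\frac{\nabla u}{|\nabla u|}.
\end{equation}
Writing $\widetilde D^2u$ for the projection of the Hessian onto $(\nabla u)^\perp$, we regard \eqref{model} as the case $F(x,X)=\tr X$ of
\begin{equation}\label{F}
|\nabla u|^{\alpha-1}F(x,\widetilde D^2u)=f(x).
\end{equation}
We assume one of the following conditions, with a constant $\lambda>0$:
\begin{itemize}
\item[(A)] $F(x,X)\leq\lambda\tr X$ whenever $X\leq0$;
\item[(B)] $F(x,X)\leq\lambda\tr X$ whenever $\tr X\leq0$.
\end{itemize}
Every uniformly elliptic $F$ with $F(x,0)=0$ satisfies (A). If $F$ is also concave and rotation invariant in $X$, then averaging over rotations gives (B). In particular, \eqref{model} satisfies (B) with $\lambda=1$.

For uniformly elliptic equations, the Aleksandrov--Bakelman--Pucci (ABP) estimate bounds $\sup u$ by $\|f^-\|_{L^n}$; see \cite{CC}. How far the exponent can be lowered in terms of the ellipticity is the subject of Pucci's conjecture, for which we refer to the recent preprints \cite{CTW,HW}. Versions of the estimate for singular and degenerate equations of $p$-Laplace type were proved in \cite{ACP,DFQ,Im}. Charro, De Philippis, Di Castro, and M\'aximo \cite{CDDM} showed that the $L^n$ estimate is false for the normalized infinity Laplacian, and asked whether a larger finite exponent would do.

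For \eqref{F}, Kitano \cite{Ki} recently obtained an $L^{n-1}$ estimate when $\alpha=1/(n-1)$ and $F$ is continuous and uniformly elliptic. Two other groups of results bear on \eqref{model}. First, the geometric Sobolev inequalities of Cabr\'e and Sanch\'on \cite{CS} bound smooth solutions by $\|f\|_{L^q}$ when $1/(n-1)\leq\alpha\leq1$ and $q>n/(1+\alpha)$, and also at Kitano's pair of exponents. Their constants come from the Michael--Simon inequality. For $\alpha>1$, the inequalities discussed in \cite{CS,Tr} require mean convex level sets. Second, when $\alpha=1$ and $f=-1$, equation \eqref{model} describes the arrival time of mean curvature flow. The sharp bound for it is due to Brandolini, Cicalese, Nitsch, and Trombetti \cite{BCNT} for smooth flows, and to Choi, Du, Park, and Youn \cite{CDPY} in general.

Throughout, $m=n-1$ and $\sigma=\cH^m(\partial B_1)$. We measure the size of a bounded Borel set $K$ by the two radii
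\[
\rho_A(K)=\frac1\sigma\int_{\partial B_1}\sup_{x\in K}x\cdot\theta\,d\cH^m(\theta),
\qquad
\rho_B(K)=\Big(\frac{\Capa(K)}{\sigma}\Big)^{1/m},
\]
where $\Capa(K)$ is the infimum of the perimeters of bounded Borel sets containing $K$. Both equal $R$ for a ball of radius $R$, and $\rho_B\leq\rho_A\leq\frac12\diam$. For an exponent $0<q<\infty$ we put $p=\alpha q$ and consider the condition
\begin{equation}\label{range}
\bigl(p>1\ \text{ and }\ p+q>n\bigr)\qquad\text{or}\qquad\bigl(p=1\ \text{ and }\ q\geq n-1\bigr).
\end{equation}
Under \eqref{range} we set
\[
C_*=\frac{1}{\lambda^q(n-1)^q\,\sigma}\Big(\frac{p-1}{p+q-n}\Big)^{p-1},
\]
where the last factor is $1$ if $p=1$. As in \cite{Ki}, $\Theta(v,\Omega)$ is the set of $x\in\Omega$ admitting a unit vector $\nu$ such that $v(y)\leq v(x)$ for all $y\in\Omega$ with $(y-x)\cdot\nu>0$.

\begin{thm}\label{thm1}
Let $f\in C(\overline\Omega)$, and let $u\in\operatorname{USC}(\overline\Omega)$ be a viscosity subsolution of \eqref{F} in $\Omega$ with $u\leq0$ on $\partial\Omega$. Let $q$ and $p=\alpha q$ satisfy \eqref{range}.
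\begin{enumerate}
\item[(i)] If {\rm(A)} holds and $q\geq n-1$, then
\[
\Big(\sup_\Omega u^+\Big)^p\leq C_*\,\rho_A(\Omega)^{p+q-n}\int_{\Theta(u^+,\Omega)}(f^-)^q\,dx.
\]
\item[(ii)] If {\rm(B)} holds, $n\geq3$, and $q\geq1$, then
\[
\Big(\sup_\Omega u^+\Big)^p\leq C_*\,\rho_B(\Omega)^{p+q-n}\int_{\Omega}(f^-)^q\,dx.
\]
\end{enumerate}
\end{thm}

Theorem 1.1 of \cite{Ki} is contained in the case $\alpha=1/(n-1)$, $q=n-1$ of (i). This is the only admissible pair for which the size of $\Omega$ drops out. Part (ii) allows $q<n-1$ for every larger $\alpha$. For example, when $\alpha=1$ it allows every $q>n/2$, as for the Laplacian. Letting $q\to\infty$ with $\alpha=\lambda=1$ and $f=-1$ gives the bound $\rho_B(\Omega)^2/(2m)$ found in \cite{CDPY}.

Under (B) we also obtain a pointwise estimate and a sharp scale-invariant estimate. Here $f^-$ is extended by zero, and $\star$ denotes the symmetric decreasing rearrangement.

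\begin{thm}\label{thm2}
Let $u$ and $f$ be as in Theorem~\ref{thm1}, let $n\geq3$, and assume {\rm(B)}.
\begin{enumerate}
\item[(i)] Let $q\geq\max\{1,1/\alpha\}$, $p=\alpha q$, and $d=\diam\Omega$. There is $C=C(n,\alpha,q,\lambda)$ such that, for every $x\in\Omega$,
\[
u(x)\leq C\int_0^{2d}\Big(r^{p+q-n}\int_{B_r(x)}(f^-)^q\,dy\Big)^{1/p}\frac{dr}{r}.
\]
\item[(ii)] If $1/(n-1)\leq\alpha\leq1$, then
\[
\sup_\Omega u\leq\frac{1}{(\lambda(n-1))^{1/\alpha}\,\sigma}\int_{\R^n}\frac{\bigl((f^-)^\star\bigr)^{1/\alpha}}{|x|^{n-1-1/\alpha}}\,dx.
\]
\end{enumerate}
\end{thm}

For $\alpha\geq1$ and $q=1$, the integral in (i) is the Wolff potential appearing in the Kilpel\"ainen--Mal\'y estimate \cite{KM} for the $(1+\alpha)$-Laplacian, although \eqref{model} has no ellipticity in the direction of $\nabla u$. For $\alpha=1$ it gives the Newtonian bound
\[
u(x)\leq C\int_\Omega f^-(y)\,|x-y|^{2-n}\,dy.
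\]
Part (ii) is an estimate in the Lorentz space $L^{n/(1+\alpha),1/\alpha}$, which reduces to $L^{n-1}$ at Kitano's weight.

Let us say that \emph{the $L^q$ estimate fails} for an equation if it has solutions $u\in C^\infty(\overline{B_1})$ with $u=0$ on $\partial B_1$ and $u(0)=1$ whose right-hand sides $f\in C(\overline{B_1})$ have arbitrarily small $\int_{B_1}|f|^q$.

\begin{thm}\label{thm3}
Let $n\geq2$ and $\alpha,q\in(0,\infty)$.
\begin{enumerate}
\item[(i)] Let $F=\lambda\tr$. If \eqref{range} does not hold, the $L^q$ estimate fails for \eqref{F}. The constants in Theorem~\ref{thm1} and Theorem~\ref{thm2}{\rm(ii)} are best possible for $\Omega=B_1$.
\item[(ii)] Let $F$ be the maximal Pucci operator with constants $0<\lambda\leq\Lambda$. The $L^q$ estimate fails for \eqref{F} if
\[
q<\frac{(n-1)\Lambda}{\Lambda+(n-2)\lambda}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The threshold in (ii) equals $1$ if $\Lambda=\lambda$, and tends to $n-1$ as $\Lambda\to\infty$. Hence an $L^q$ estimate holds for \eqref{model} if and only if \eqref{range} holds and $q\geq1$; for $n=2$, use Theorem~\ref{thm1}(i). It holds for all uniformly elliptic $F$ with $F(x,0)=0$ if and only if \eqref{range} holds and $q\geq n-1$. We do not determine the exact range for a fixed ratio $\Lambda/\lambda>1$ when $n\geq3$ and $\alpha>1/(n-1)$.
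\end{rem}

Finally, consider the complementary part of the Laplacian,
\[
\Delta_\infty^Nu=\Delta u-|\nabla u|\Delta_1u=|\nabla u|^{-2}\langle D^2u\nabla u,\nabla u\rangle.
\]
The following result gives a negative answer for $n\geq3$ to the question of \cite{CDDM}, which is recalled as open in \cite{Ki}. Our argument does not decide the case $n=2$.

\begin{thm}\label{thm4}
If $n\geq3$, the $L^q$ estimate fails for $\Delta_\infty^Nu=f$ for every $q\in[1,\infty)$.
\end{thm}

From \cite{Ki} we take the use of convex hulls of superlevel sets and of their Gauss maps, and the set $\Theta$ together with its stability. Measuring level sets by mean width or perimeter goes back to Tso \cite{Ts} and Trudinger \cite{Tr}, in the tradition of Talenti \cite{Ta}. To go below the exponent $n-1$ without assumptions on the level sets, we replace the convex hull by a hull of least perimeter and apply the Minkowski inequality of Agostiniani, Fogagnolo, and Mazzieri \cite{AFM}. In \cite{CDPY}, that inequality is combined with the hull of the initial set of a flow. Here we take a hull at every level and use the equation only where it touches the level set. The submodularity of $\Capa$ then localizes the argument and yields the potential estimate.

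Section~\ref{s2} contains the notation, an approximation result, and the geometric theorems that we quote. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{s3}, and Theorems~\ref{thm3} and~\ref{thm4} in Section~\ref{s4}.

\section{Notation and preliminaries}\label{s2}

We write $a^\pm=\max\{\pm a,0\}$, $|K|$ for Lebesgue measure, and $\Per$ for perimeter. Integrals over hypersurfaces are taken with respect to $\cH^m$. For $\xi\neq0$, let $P_\xi$ be the orthogonal projection onto $\xi^\perp$, so that $\widetilde D^2\phi=P_{\nabla\phi}D^2\phi P_{\nabla\phi}$. For a symmetric matrix $X$ of any size with eigenvalues $e_i$, the Pucci operators are $\cP^-(X)=\lambda\sum e_i^+-\Lambda\sum e_i^-$ and $\cP^+(X)=-\cP^-(-X)$.

We use the same notion of subsolution as \cite{Ki}.

\begin{dfn}
A function $u\in\operatorname{USC}(\overline\Omega)$ is a viscosity subsolution of \eqref{F} if
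$|\nabla\phi(x)|^{\alpha-1}F(x,\widetilde D^2\phi(x))\geq f(x)$
for each $x\in\Omega$ and each $C^2$ function $\phi$ with $\phi\geq u$ near $x$, $\phi(x)=u(x)$, and $\nabla\phi(x)\neq0$.
\end{dfn}

We treat (A) and (B) together. Given $\xi\neq0$ and a symmetric matrix $X$, let $\kappa_1,\dots,\kappa_m$ be the eigenvalues of $-|\xi|^{-1}P_\xi XP_\xi$ on $\xi^\perp$. We define an integer $k$, a radius $\rho$, a curvature $\kappa=\kappa(\xi,X)$, and a set $S(w)$ for $w\in\operatorname{USC}(\R^n)$, as follows:
\[
\begin{array}{l|cccc}
 & k & \rho & \kappa & S(w)\\ \hline
\text{Case A} & m & \rho_A & (\kappa_1^+\cdots\kappa_m^+)^{1/m} & \Theta(w,\R^n)\\[1mm]
\text{Case B }(n\geq3) & 1 & \rho_B & (\kappa_1+\dots+\kappa_m)^+/m & \R^n
\end{array}
\]
The set $S(w)$ is closed, and $\kappa$ is continuous in $(\xi,X)$. We write $\kappa_w=\kappa(\nabla w,D^2w)$. The $\kappa_i$ are then the principal curvatures of a level set of $w$ with respect to $\nu=-\nabla w/|\nabla w|$.

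If $\kappa(\xi,X)>0$, then (A), respectively (B), applies to $P_\xi XP_\xi$ and gives
\[
F(x,P_\xi XP_\xi)\leq-\lambda|\xi|\sum_i\kappa_i\leq-\lambda m|\xi|\kappa(\xi,X).
\]
Consequently, every test function in the definition above satisfies
\begin{equation}\label{test}
|\nabla\phi(x)|^\alpha\kappa_\phi(x)\leq g(x),\qquad\text{where }g:=\frac{f^-}{\lambda m}.
\end{equation}

The next proposition replaces $u$ by smooth functions, at the price of losing \eqref{test} where the gradient is small.

\begin{prop}\label{approx}
Let $u$ be as in Theorem~\ref{thm1}, and let $v$ be the extension of $u^+$ by zero to $\R^n$. In either case, there are $w_j\in C^\infty(\R^n)$ and Borel functions $e_j\geq0$ on $\Omega$ such that:
\begin{enumerate}
\item[(i)] $\{w_j\geq0\}$ is a compact subset of $\Omega$, and $w_j\to v$ at every point;
\item[(ii)] $|\nabla w_j|^\alpha\kappa_{w_j}\leq g+e_j$ on $\Omega\cap\{|\nabla w_j|\geq1/j\}$;
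\item[(iii)] $e_j\to0$ in $L^s(\Omega)$ for every $s<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $u\leq0$ on $\partial\Omega$, the function $v$ is upper semicontinuous. Put
\[
v_j(x)=\max_{y\in\R^n}\{v(y)-j|x-y|^2\}.
\]
Then $v_j\geq v$, $v_j$ is Lipschitz with compact support, and $v_j+j|x|^2$ is convex. Every maximizer satisfies $|x-y|\leq r_j:=(\sup v/j)^{1/2}$. Thus $v_j(x)\leq\max_{|y-x|\leq r_j}v(y)$. Upper semicontinuity shows that $v_j\to v$ pointwise and that $\tau_j:=\sup_{\R^n\setminus\Omega}v_j\to0$.

By Aleksandrov's theorem, $v_j$ has a second-order Taylor expansion at almost every $x\in\Omega$. Fix such a point, with gradient $\xi\neq0$ and Hessian $X$, and let $y$ be a maximizer. We have
\[
v(y+z)-v(y)\leq v_j(x+z)-v_j(x)\qquad\text{for all }z.
\]
Hence, for each $\epsilon>0$, a quadratic polynomial with gradient $\xi$ and Hessian $X+\epsilon I$ at $y$ touches $v$ from above there. Since $v\geq0$ and $\xi\neq0$, we must have $v(y)>0$. Thus $y\in\Omega$, and the polynomial also touches $u$. Using \eqref{test} and letting $\epsilon\to0$, we find
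\begin{equation}\label{supconv}
|\xi|^\alpha\kappa(\xi,X)\leq g(y)\leq g(x)+\omega_j,
\end{equation}
where $\omega_j\to0$ is the modulus of continuity of $g$ at $r_j$.

Let $v_{j,\delta}$ be a standard mollification of $v_j$. Let $h_{j,\delta}$ equal $|\nabla v_{j,\delta}|^\alpha\kappa_{v_{j,\delta}}$ where $|\nabla v_{j,\delta}|\geq1/j$, and zero elsewhere. Since $D^2v_{j,\delta}\geq-2jI$ and $v_j$ is Lipschitz, $h_{j,\delta}$ is bounded uniformly in $\delta$. At every point with a second-order expansion, the first and second derivatives of $v_{j,\delta}$ converge to those of $v_j$. By \eqref{supconv},
\[
\limsup_{\delta\to0}h_{j,\delta}\leq g+\omega_j\quad\text{a.e. in }\Omega;
\]
where $\nabla v_j=0$, the left-hand side is zero. By dominated convergence we can fix $\delta$ such that
\[
\|(h_{j,\delta}-g-\omega_j)^+\|_{L^j(\Omega)}\leq1/j,\qquad\sup|v_{j,\delta}-v_j|\leq1/j.
\]
Now take $w_j=v_{j,\delta}-\tau_j-2/j$ and $e_j=\omega_j+(h_{j,\delta}-g-\omega_j)^+$.
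\end{proof}

The set function $\Capa$ is monotone. From $\Per(U\cup V)+\Per(U\cap V)\leq\Per(U)+\Per(V)$ it inherits the inequality
\begin{equation}\label{submod}
\Capa(K\cup L)+\Capa(K\cap L)\leq\Capa(K)+\Capa(L).
\end{equation}
The isoperimetric inequality gives
\begin{equation}\label{iso}
|K|\leq|B_1|\,\rho_B(K)^n.
\end{equation}

By a \emph{smooth body} we mean the closure of a nonempty bounded open set with smooth boundary; it need not be connected. The mean curvature $H$ is the sum of the principal curvatures and is positive on spheres. We shall use the following known results.

\begin{prop}\label{known}
\leavevmode
\begin{enumerate}
\item[(i)] {\rm(\cite[Chapter 7]{Sch})} Every convex body $K\subseteq\R^n$ satisfies $\cH^m(\partial K)\leq\sigma\rho_A(K)^m$.
\item[(ii)] {\rm(\cite{SWZ}; see also \cite[Theorem 1.3]{HI} and the comments on $n\geq8$ there)} For every smooth body $E$ there is a compact set $E^*\supseteq E$ with $\Per(E^*)=\cH^m(\partial E^*)=\Capa(E)$. There is a compact set $Z\subseteq\partial E^*\setminus E$, empty if $n\leq7$ and of Hausdorff dimension at most $n-8$ otherwise, away from which $E^*$ has $C^{1,1}$ boundary. The hypersurface $\partial E^*\setminus(Z\cup E)$ is smooth and minimal.
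\item[(iii)] {\rm(\cite[Theorem 1.1]{AFM})} If $n\geq3$, every smooth body $U$ satisfies $\int_{\partial U}|H|\geq m\sigma\rho_B(U)^{m-1}$.
\item[(iv)] {\rm(\cite{Al,MS}; see \cite[Theorem 18.6]{Si})} Let $m\geq2$, and let $\Sigma\subseteq\R^n$ be a rectifiable $m$-varifold of multiplicity one with bounded generalized mean curvature $H$. Then
\[
\|\zeta\|_{L^{m/(m-1)}(\Sigma)}\leq C(n)\int_\Sigma\bigl(|\nabla\zeta|+|H|\zeta\bigr)\qquad\text{for }0\leq\zeta\in C_c^1(\R^n).
\]
\end{enumerate}
\end{prop}

\section{ABP and potential estimates}\label{s3}

We begin with a formal outline. Suppose that $u$ is smooth and that each set $\{u\geq t\}$ is convex in Case A, or has least perimeter among its supersets in Case B. Let $\varrho(t)$ be its radius. The integral of $\kappa_u^k$ over $\{u=t\}$ is bounded below in terms of $\varrho$. The integral of $\kappa_u^k/|\nabla u|$ measures the rate at which $\varrho$ decreases. H\"older's inequality combines these facts into
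\[
\int_{\{u=t\}}\kappa_u^q|\nabla u|^{p-1}\geq\sigma\varrho^{m-q}|\varrho'|^{1-p}\qquad(p\geq1,\ q\geq k),
\]
with equality for radial functions. Since $\kappa_u^q|\nabla u|^p\leq g^q$, integration in $t$ reduces Theorem~\ref{thm1} to a one-dimensional inequality.

For arbitrary level sets we have to work on the contact set with the hull. In view of Proposition~\ref{approx}, we must also discard the points where the gradient is small. We first study the hull of least perimeter. The proof of (iv) below follows the idea of Topping's lemma in \cite{To}.

\begin{lem}\label{hull}
Let $n\geq3$, let $E$ be a smooth body with mean curvature $H$ and outward normal $\nu$, and put $\Sigma=\partial E^*$ and $\cC=\Sigma\cap\partial E$. Then $H\geq0$ almost everywhere on $\cC$, and:
\begin{enumerate}
\item[(i)] $\cH^m(\Sigma\cap B_r(x))\leq\sigma r^m$ for every ball $B_r(x)$;
\item[(ii)] $\int_\Sigma\operatorname{div}^\Sigma Y=\int_\cC H\,Y\cdot\nu$ for every $Y\in C_c^1(\R^n;\R^n)$;
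\item[(iii)] $\int_\cC H\geq m\sigma\rho_B(E)^{m-1}$;
\item[(iv)] for each interior point $x$ of $E$ there is $r>0$ with $\int_{\cC\cap B_r(x)}H\geq c\,r^{m-1}$, where $c=c(n)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Comparing $E^*$ with $E^*\cup B_r(x)$ gives (i).

The second derivatives of two $C^{1,1}$ functions agree almost everywhere on the set where the functions agree. Hence the mean curvature of $\Sigma\setminus Z$ is $H\mathbf 1_\cC$ almost everywhere. It is nonnegative because outward variations of $E^*$ do not decrease the perimeter.

Let $0<\delta<1$. Since $\cH^{n-2}(Z)=0$, we can cover $Z$ by finitely many balls of radii $r_i$, with $\sum r_i^{n-2}<\delta$, whose closed doubles do not meet $E$. Let $\zeta$ be the sum of standard cutoff functions that equal $1$ on these balls and are supported in their doubles. Then $\zeta\geq1$ near $Z$, $\zeta=0$ near $E$, and by (i),
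\begin{equation}\label{cut}
\cH^m(\Sigma\cap\operatorname{supp}\zeta)+\int_\Sigma|\nabla\zeta|+\int_{\R^n}|D^2\zeta|\,dx\leq C\delta.
\end{equation}
Apply the divergence theorem on $\Sigma\setminus Z$ to $(1-\zeta)^+Y$ and let $\delta\to0$. This gives (ii).

For (iii), observe that the mean curvature $H_\zeta$ of the level sets of $\zeta$ satisfies $|\nabla\zeta||H_\zeta|\leq C|D^2\zeta|$. By \eqref{cut}, the coarea formula, and Sard's theorem, there is $s\in(0,1)$ that is a regular value both of $\zeta$ and of its restriction to $\Sigma\setminus(Z\cup E)$, and for which
\[
\int_{\{\zeta=s\}}|H_\zeta|+\cH^{n-2}(\Sigma\cap\{\zeta=s\})\leq C\delta.
\]
The set $E^*\cup\{\zeta\geq s\}$ contains $Z$ in its interior. Its boundary consists of a part of $\Sigma\setminus Z$ and a part of $\{\zeta=s\}$. These meet transversally along the compact smooth edge $\Sigma\cap\{\zeta=s\}$, which is disjoint from $E$.

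Round off this edge in a neighborhood of width $\tau$. The rounded strip has area $O(\tau)$ and bounded curvature in the directions along the edge, while across the edge its normal turns monotonically through an angle less than $\pi$. So the strip contributes at most $\pi\cH^{n-2}(\Sigma\cap\{\zeta=s\})+o(1)$ to the total absolute mean curvature as $\tau\to0$. We obtain a compact set containing $E$, with $C^{1,1}$ boundary whose total absolute mean curvature is at most $\int_\cC H+C\delta$. If $Z$ is empty, we simply take $E^*$.

Write this boundary as a normal graph over a nearby smooth hypersurface, mollify the graph function, and move the graph slightly outward. The graph functions converge in $C^1\cap W^{2,1}$. We therefore find a smooth body $U\supseteq E$ with total absolute mean curvature at most $\int_\cC H+C\delta$. Since $\rho_B(U)\geq\rho_B(E)$, Proposition~\ref{known}(iii) yields (iii) as $\delta\to0$.

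For (iv), let $V(r)=\cH^m(\Sigma\cap B_r(x))$. Choose $r_0$ such that $E^*$ fills exactly half of $B_{r_0}(x)$. The relative isoperimetric inequality gives $V(r_0)\geq c_0r_0^m$ with $c_0=c_0(n)>0$. Let $0<\gamma\leq c_0$. Since $V$ is bounded, some $r=2^ir_0$ satisfies $V(r)\geq\gamma r^m$ and $V(2r)\leq\gamma(2r)^m$. By (ii), we may apply Proposition~\ref{known}(iv) with a cutoff function between $B_r(x)$ and $B_{2r}(x)$. This gives
\[
\gamma^{(m-1)/m}r^{m-1}\leq C\gamma r^{m-1}+C\int_{\cC\cap B_{2r}(x)}H.
\]
For small $\gamma=\gamma(n)$, the first term on the right can be absorbed.
\end{proof}

In the next two lemmas, $w\in C^\infty(\R^n)$, the set $\{w\geq0\}$ is a compact subset of $\Omega$, and $M=\max w>0$. For $0<t<M$ put
\[
E_t=\{w\geq t\},\qquad\varrho(t)=\rho(E_t).
\]
The function $\varrho$ is nonincreasing, with values in $(0,\rho(\Omega)]$. Almost every $t$ is a regular value of $w$. For such $t$ the set $E_t$ is a smooth body, and we put
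\[
\cC_t=\partial E_t\cap\partial\Conv(E_t)\ \text{ in Case A},\qquad\cC_t=\partial E_t\cap\partial E_t^*\ \text{ in Case B}.
\]
No measurability of $\cC_t$ with respect to $t$ will be needed.

\begin{lem}\label{levels}
For almost every $t\in(0,M)$, we have $\cC_t\subseteq S(w)$ and
\begin{equation}\label{three}
\cH^m(\cC_t)\leq\sigma\varrho^m,\qquad
\int_{\cC_t}\kappa_w^k\geq\sigma\varrho^{m-k},\qquad
\int_{\cC_t}\frac{\kappa_w^k}{|\nabla w|}\leq\sigma\varrho^{m-k}|\varrho'|.
\end{equation}
In Case B, for each ball $B_r(x)$ there is also a nondecreasing function $\mu:(0,M)\to[0,\sigma(2r)^m]$ such that
\begin{equation}\label{local}
\int_{\cC_t\cap B_r(x)}\frac{\kappa_w}{|\nabla w|}\leq\mu'(t)\quad\text{for almost every }t.
\end{equation}
\end{lem}

\begin{proof}
Fix a regular value $t$ at which $\varrho$ is differentiable.

\medskip
\noindent\textbf{Case A.}
At a point of $\cC_t$, the tangent hyperplane of $\partial E_t$ supports $E_t$. Hence $\cC_t\subseteq S(w)$, and on $\cC_t$ the Jacobian of the Gauss map is $\kappa_w^m$. The first inequality in \eqref{three} follows from Proposition~\ref{known}(i).

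Let $\ell_t(\theta)=\max_{y\in E_t}y\cdot\theta$. This convex function is differentiable at almost every $\theta\in\partial B_1$, and the maximum is then attained at a single point $y_\theta$. This is the only point of $\cC_t$ with normal $\theta$. By the area formula,
\[
\int_{\cC_t}\kappa_w^m=\sigma,\qquad
\int_{\cC_t}\frac{\kappa_w^m}{|\nabla w|}=\int_{\partial B_1}\frac{d\cH^m(\theta)}{|\nabla w(y_\theta)|}.
\]
Fix such a $\theta$, and let $z_s$ maximize $y\cdot\theta$ on $E_{t+s}$. Since $E_t=\overline{\{w>t\}}$, we have $z_s\to y_\theta$ as $s\downarrow0$. If $0<a<1/|\nabla w(y_\theta)|$, it follows that $w(z_s+as\theta)\geq t$ for small $s$. Thus $\ell_t(\theta)\geq\ell_{t+s}(\theta)+as$, and
\[
\liminf_{s\downarrow0}\frac{\ell_t(\theta)-\ell_{t+s}(\theta)}{s}\geq\frac1{|\nabla w(y_\theta)|}.
\]
Fatou's lemma gives the third inequality in \eqref{three}.

\medskip
\noindent\textbf{Case B.}
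Here $H=m\kappa_w$ almost everywhere on $\cC_t$. The first two inequalities follow from $\cC_t\subseteq\partial E_t^*$ and Lemma~\ref{hull}(iii).

Let $\zeta\in C_c^\infty(\{\nabla w\neq0\})$ with $0\leq\zeta\leq1$, and let $\Phi_s$ be the flow of $\zeta\nabla w/|\nabla w|^2$. Along this flow, $w$ increases at a rate between $0$ and $1$. Hence $E_{t+s}\subseteq\Phi_s(E_t)\subseteq\Phi_s(E_t^*)$ for small $s>0$. By Lemma~\ref{hull}(ii),
\begin{equation}\label{var}
\Capa(\Phi_s(E_t))\leq\Per(\Phi_s(E_t^*))=\Capa(E_t)-s\int_{\cC_t}\frac{\zeta H}{|\nabla w|}+o(s).
\end{equation}
Take $\zeta=1$ on $\partial E_t$ and recall that $\Capa(E_t)=\sigma\varrho(t)^m$. This gives the third inequality in \eqref{three}.

To prove \eqref{local}, put $B=B_{2r}(x)$ and
\[
J(K)=\Capa(K\cup B)-\Capa(K),\qquad\mu(t)=J(E_t).
\]
Then $0\leq J\leq\sigma(2r)^m$. If $K\subseteq L$, then \eqref{submod}, applied to $K\cup B$ and $L$, gives $J(K)\geq J(L)$. In particular, $\mu$ is nondecreasing. Now choose $\zeta$ supported in $B$ and equal to $1$ on $\partial E_t\cap B_r(x)$. Then $\Phi_s(E_t)\cup B=E_t\cup B$, and so
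\[
\mu(t+s)\geq J(\Phi_s(E_t))=\mu(t)+\Capa(E_t)-\Capa(\Phi_s(E_t)).
\]
Together with \eqref{var}, this proves \eqref{local} whenever $\mu'(t)$ exists.
\end{proof}

Let $q\geq k$ and $p=\alpha q\geq1$, and set
\[
N=\frac{q+k(p-1)}{kp}\geq1.
\]
Let $T$ be a Borel subset of a regular level set of $w$. H\"older's inequality with the weights $\frac1{Np}$, $\frac{p-1}{Np}$, $\frac{N-1}N$ gives
\begin{equation}\label{holder}
\Big(\int_T\kappa_w^k\Big)^N\leq\Big(\int_T\kappa_w^q|\nabla w|^{p-1}\Big)^{\frac1p}\Big(\int_T\frac{\kappa_w^k}{|\nabla w|}\Big)^{1-\frac1p}\cH^m(T)^{N-1}.
\end{equation}
Here and below, a factor with exponent zero is omitted.

\begin{lem}\label{key}
Let $q\geq k$, $p=\alpha q\geq1$, and $\eta>0$. Let $h\geq0$ be a Borel function with $|\nabla w|^\alpha\kappa_w\leq h$ on $\Omega\cap\{|\nabla w|\geq\eta\}$. Then, for almost every $t\in(0,M)$,
\begin{equation}\label{keyineq}
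1-N\eta|\varrho'|\leq\Big(\frac1\sigma\int_{\{w=t\}\cap S(w)}\frac{h^q}{|\nabla w|}\Big)^{\frac1p}\varrho^{\frac{q-m}p}\,|\varrho'|^{1-\frac1p}.
\end{equation}
\end{lem}

\begin{proof}
Take $T=\cC_t\cap\{|\nabla w|\geq\eta\}$. By \eqref{three},
\[
\int_T\kappa_w^k\geq\int_{\cC_t}\kappa_w^k-\eta\int_{\cC_t}\frac{\kappa_w^k}{|\nabla w|}\geq\sigma\varrho^{m-k}(1-\eta|\varrho'|).
\]
On $T$ we have $\kappa_w^q|\nabla w|^{p}\leq h^q$. Insert these bounds and the first and third inequalities of \eqref{three} into \eqref{holder}. The resulting power of $\varrho$ on the right is
\[
(m-k)\Big(1-\frac1p\Big)+m(N-1)-(m-k)N=\frac{q-m}p.
\]
Finally, use $((1-a)^+)^N\geq1-Na$ for $a\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We may assume that $\sup u>0$. We use Case A for (i) and Case B for (ii), so that $q\geq k$. Put $R=\rho(\Omega)$. With the notation of Proposition~\ref{approx}, apply Lemma~\ref{key} for large $j$ to
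\begin{equation}\label{choice}
w=w_j,\qquad\eta=1/j,\qquad h=g+e_j.
\end{equation}
Since $\varrho$ is monotone, $\int_0^M|\varrho'|\,dt\leq R$. If $p>1$, then also
\[
\int_0^M\varrho^{\frac{q-m}{p-1}}|\varrho'|\,dt\leq\int_0^Rs^{\frac{q-m}{p-1}}\,ds=\frac{p-1}{p+q-n}R^{\frac{p+q-n}{p-1}}.
\]
If $p=1$, then $q\geq m$ and $\varrho^{q-m}\leq R^{p+q-n}$. Integrate \eqref{keyineq} in $t$, and use H\"older's inequality and the coarea formula. In both cases,
\begin{equation}\label{wj}
\max w_j-\frac{NR}j\leq\Big((\lambda m)^qC_*R^{p+q-n}\int_{\Omega\cap S(w_j)}(g+e_j)^q\,dx\Big)^{1/p}.
\end{equation}
Pointwise convergence gives $\liminf_j\max w_j\geq\sup u$. Since $e_j\to0$ in $L^q(\Omega)$, assertion (ii) follows.

In Case A, suppose that $x\in\Omega$ lies in $S(w_j)$ for infinitely many $j$. Along a subsequence, the corresponding unit vectors converge to some $\nu$. If $(y-x)\cdot\nu>0$, then $w_j(y)\leq w_j(x)$ for all large $j$ in this subsequence, and so $v(y)\leq v(x)$. Thus $x\in\Theta(u^+,\Omega)$. By the reverse Fatou lemma,
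\[
\limsup_{j\to\infty}\int_{\Omega\cap S(w_j)}g^q\,dx\leq\int_{\Theta(u^+,\Omega)}g^q\,dx.
\]
Hence \eqref{wj} also gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We work in Case B, with the choice \eqref{choice}.

(i) We may assume that $u(x)>0$, so that $w(x)>0$ for large $j$. For $i\geq0$ put $r_i=2^{-i}d$ and $B^i=B_{r_i}(x)$, and let $\mu_i$ be the function associated with $B^i$ in Lemma~\ref{levels}. Set
\[
b_i(t)=r_i^{1-m}\mu_i'(t),\qquad I_i(t)=\int_{\{w=t\}\cap B^i}\frac{h^q}{|\nabla w|}.
\]
Then
\begin{equation}\label{ints}
\int_0^Mb_i\,dt\leq Cr_i,\qquad\int_0^MI_i\,dt\leq\int_{\Omega\cap B^i}h^q\,dy.
\end{equation}

For $0<t<w(x)$, the point $x$ is interior to $E_t$, and $E_t\subseteq B^0$. For almost every such $t$, Lemma~\ref{hull}(iv) therefore provides an index $i$ with
\[
\int_{\cC_t\cap B^i}\kappa_w\geq2c\,r_i^{m-1},\qquad c=c(n)>0.
\]
Let $T=\cC_t\cap B^i\cap\{|\nabla w|\geq\eta\}$. By \eqref{local}, either $\eta b_i(t)\geq c$ or $\int_T\kappa_w\geq c\,r_i^{m-1}$. In the second case, \eqref{holder}, \eqref{local}, and Lemma~\ref{hull}(i) give $1\leq C(r_i^{q-m}I_i)^{1/p}b_i^{1-1/p}$. Thus
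\[
1\leq C\sum_{i\geq0}\Big(\eta b_i+(r_i^{q-m}I_i)^{1/p}b_i^{1-1/p}\Big)\quad\text{a.e. in }(0,w(x)).
\]
Integrating, and using H\"older's inequality and \eqref{ints}, we get
\[
w_j(x)\leq\frac{Cd}j+C\sum_{i\geq0}\Big(r_i^{p+q-n}\int_{\Omega\cap B^i}(g^q+e_j^q)\,dy\Big)^{1/p}.
\]
We have $\int_{\Omega\cap B^i}e_j^q\leq Cr_i^{n-1}\|e_j\|_{L^{nq}(\Omega)}^q$ and $p+q>1$. Hence the total contribution of $e_j$ tends to zero. Let $j\to\infty$, and compare the $i$-th remaining term with the integral over $r_i<r<2r_i$. This proves (i).

(ii) Take $q=1/\alpha\in[1,m]$, so that $p=1$. Let $\psi=(\varrho\circ w)^{q-m}$ on $\{0<w<M\}$, and $\psi=0$ elsewhere. Integration of \eqref{keyineq} gives
\[
\max w_j-\frac{N\rho_B(\Omega)}j\leq\frac1\sigma\int_\Omega(g+e_j)^q\psi\,dx.
\]
The set where $\varrho\circ w\leq s$ is contained in the union of the nested sets $E_t$ with $\varrho(t)\leq s$. By \eqref{iso}, its measure is at most $|B_s|$. Therefore $\psi^\star(x)\leq|x|^{q-m}$.

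In particular, $\psi$ is bounded in $L^{n/(n-1)}(\Omega)$ independently of $j$, while $(g+e_j)^q-g^q\to0$ in $L^n(\Omega)$. The Hardy--Littlewood inequality gives
\[
\int_\Omega g^q\psi\,dx\leq\int_{\R^n}(g^\star)^q|x|^{q-m}\,dx.
\]
Letting $j\to\infty$ completes the proof.
\end{proof}

\section{Optimality and counterexamples}\label{s4}

The first part of Theorem~\ref{thm3} needs only radial functions. For the second, we place many small copies of Pucci's radial example \cite{Pu}, in dimension $n-1$, on a sphere.

\begin{proof}[Proof of Theorem~\ref{thm3}]
(i) Let $0\leq\psi\in C_c^\infty(0,1)$ with $\int_0^1\psi=1$. The function $u(x)=\int_{|x|}^1\psi(r)\,dr$ solves \eqref{F} with $f=-\lambda m\,\psi(|x|)^\alpha/|x|$, and
\[
\int_{B_1}|f|^q\,dx=(\lambda m)^q\sigma\int_0^1\psi^pr^{m-q}\,dr.
\]
Consider the infimum of the last integral over all such $\psi$. It is $0$ if $p<1$, as we see by concentrating $\psi$ near $1/2$. It is $\inf_{0<r<1}r^{m-q}$ if $p=1$. If $p>1$, then by $L^p$ duality it equals
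\[
\Big(\int_0^1r^{\frac{q-m}{p-1}}\,dr\Big)^{1-p},
\]
which is $0$ when the integral diverges. Thus the infimum of $\int|f|^q$ is $1/C_*$ if \eqref{range} holds, and $0$ otherwise. Finally, equality holds in Theorem~\ref{thm2}(ii) for $u=\frac\alpha{1+\alpha}(1-|x|^{1+1/\alpha})$ and $f=-\lambda m$ in $B_1$.

(ii) Put $\beta=(m-1)\lambda/\Lambda$, so that $(1+\beta)q<m$. For $0<\tau<1$, let $W$ be the radial $C^{1,1}$ function on $\R^m$ that equals $|y|^2/2$ for $|y|\geq1$ and has radial derivative
\[
W'(s)=\tau^{-\beta-1}s\quad(0\leq s\leq\tau),\qquad W'(s)=s^{-\beta}\quad(\tau\leq s\leq1).
\]
For $\tau<|y|<1$ we have $\cP^-(D^2W)=((m-1)\lambda-\beta\Lambda)|y|^{-\beta-1}=0$. Hence
\[
\int_{\{|y|<1\}}|\cP^-(D^2W)|^q\,dy=C\tau^{m-(1+\beta)q}\to0\quad\text{as }\tau\to0.
\]
Fix $\delta>0$. Choose $\tau$ small, rescale $W-|y|^2/2$ to a slightly smaller ball, and mollify. By bounded convergence we obtain $\chi\in C_c^\infty(\{|y|<1\})$ with
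\[
\int_{\{|y|<1\}}|\cP^-(I+D^2\chi)|^q\,dy<\delta.
\]

Given a small $r>0$, choose finitely many disjoint geodesic balls in $\partial B_1$, of radii $r_i\leq r$, which cover $\partial B_1$ up to measure $\delta$. Define $b\in C^\infty(\partial B_1)$ by $b=r_i^2\chi(y/r_i)$ in normal coordinates $y$ on the $i$-th ball, and by $b=0$ elsewhere. As $r\to0$, we have $\|b\|_{C^1}\to0$, and $\nabla^2b=D^2\chi(y/r_i)+o(1)$ uniformly on these balls.

Let $A(\theta)$ be the Weingarten operator of the radial graph $\{e^{-b(\theta)}\theta:\theta\in\partial B_1\}$. Since $b$ is small in $C^1$ and bounded in $C^2$, the eigenvalues of $A$ differ from those of $I+\nabla^2b$ by $o(1)$. For small $r$, therefore,
\[
\int_{\partial B_1}|\cP^-(A)|^q\leq C\delta,
\]
with $C$ independent of $\delta$.

Fix a smooth nonincreasing $\Psi$ with $\Psi=1$ on $[0,1/4]$ and $\Psi=0$ on $[1/2,\infty)$. Put $u(x)=\Psi(|x|e^{b(x/|x|)})$. Then $u$ is smooth, equals $1$ near the origin, and vanishes on $\partial B_1$. Its gradient is bounded independently of $\delta$. Its regular level sets are dilations of the radial graph by factors $s\in(1/4,1/2)$. On such a level set, $u$ solves \eqref{F} with
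\[
f=-|\nabla u|^\alpha s^{-1}\cP^-\bigl(A(x/|x|)\bigr).
\]
Setting $f=0$ where $\nabla u=0$ gives a continuous function with $\int_{B_1}|f|^q\leq C\delta$.
\end{proof}

For Theorem~\ref{thm4} we add oscillations on successively finer scales, in the manner of Nash \cite{Na}. Successive oscillations were also used recently to disprove ABP estimates for a nonlocal operator \cite{JX}. Our oscillations are orthogonal to the gradient and have the scaling of Aronsson's solution $|x_1|^{4/3}-|x_2|^{4/3}$. They help because $\langle D^2\chi\nabla\chi,\nabla\chi\rangle$ need not have mean zero when $\chi$ is a periodic function of at least two variables.

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $\mathcal U$ be the set of $u\in C^\infty(\overline{B_1})$ that equal $1-|x|^2$ near $0$ and near $\partial B_1$, and have no critical point other than $0$. For $u\in\mathcal U$, the function $f=\Delta_\infty^Nu$ equals $-2$ near $0$, and so is smooth on $\overline{B_1}$. Since $D^2u(0)=-2I$, the equation also holds at $0$ in the usual viscosity sense. As $\mathcal U$ is nonempty, it suffices to find $\gamma=\gamma(n,q)>0$ such that for every $u\in\mathcal U$ there is $\hat u\in\mathcal U$ with
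\begin{equation}\label{step}
\int_{B_1}|\Delta_\infty^N\hat u|^q\,dx\leq(1-\gamma)\int_{B_1}|\Delta_\infty^Nu|^q\,dx.
\end{equation}

\medskip
\noindent\textbf{Step 1.}
Let $\chi\not\equiv0$ be a smooth, radial, radially nonincreasing function on $\R^m$, supported in $\{|z|<1/2\}$. We regard it as a function on $\mathbb T^m=\R^m/\mathbb Z^m$. For an $m\times m$ matrix $G$, put
\[
Q_G=\langle D^2\chi\,G\nabla\chi,G\nabla\chi\rangle.
\]
Since $m\geq2$, integration by parts gives
\[
\int_{\mathbb T^m}Q_I\,dz=c_m\int_0^{1/2}(\chi')^2\chi''r^{m-1}\,dr=-\frac{c_m(m-1)}3\int_0^{1/2}(\chi')^3r^{m-2}\,dr>0,
\]
where $c_m$ is the area of the unit sphere in $\R^m$. Replacing $\chi$ by $s\chi$ multiplies $Q_I$ by $s^3$, and $|1-s^3Q_I|^q=1-qs^3Q_I+O(s^6)$. We may therefore fix $\chi$, depending only on $n$ and $q$, such that
\begin{equation}\label{gain}
\int_{\mathbb T^m}|1-Q_I|^q\,dz=1-4\gamma\qquad\text{with }\gamma>0.
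\end{equation}

\medskip
\noindent\textbf{Step 2.}
Let $u\in\mathcal U$, $f=\Delta_\infty^Nu$, and $V=\{x\in B_1\setminus\{0\}:f(x)\neq0\}$. Fix $x_0\in V$. Straightening the vector field $\nabla u$ near $x_0$, we find smooth functions $y=(y_1,\dots,y_m)$ such that $\nabla y_i\cdot\nabla u=0$ and $(y,u)$ is a coordinate system. After a linear change of $y$, the matrix $G(x)=(\nabla y_i\cdot\nabla y_l)$ equals $I$ at $x_0$.

Let $B$ be a ball centered at $x_0$ whose closure lies in $V$ and in this coordinate patch. For $\zeta\in C_c^\infty(B)$ with $0\leq\zeta\leq1$, define
\[
a=-\zeta\,(f|\nabla u|^2)^{1/3},\qquad u_\epsilon=u+\epsilon^4a\,\chi(y/\epsilon^3).
\]
The function $a$ is smooth, because $f|\nabla u|^2\neq0$ on $\overline B$. With the derivatives of $\chi$ evaluated at $y/\epsilon^3$, we have, uniformly on $B$,
\begin{align*}
\nabla u_\epsilon&=\nabla u+\epsilon a\sum_i\chi_i\nabla y_i+O(\epsilon^4),\\
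D^2u_\epsilon&=D^2u+\epsilon^{-2}a\sum_{i,l}\chi_{il}\,\nabla y_i\otimes\nabla y_l+O(\epsilon).
\end{align*}
In particular, $u_\epsilon\in\mathcal U$ for small $\epsilon$. Since $\nabla u\cdot\nabla y_i=0$, we also have $\nabla u_\epsilon\cdot\nabla y_i=\epsilon a(G\nabla\chi)_i+O(\epsilon^4)$. Therefore
\[
\Delta_\infty^Nu_\epsilon=f+\frac{a^3}{|\nabla u|^2}Q_{G}(y/\epsilon^3)+O(\epsilon)=f\,\bigl(1-\zeta^3Q_{G}(y/\epsilon^3)\bigr)+O(\epsilon).
\]
Averaging the periodic variable in the coordinates $(y,u)$ yields
\[
\lim_{\epsilon\to0}\int_B|\Delta_\infty^Nu_\epsilon|^q\,dx=\int_B|f(x)|^q\int_{\mathbb T^m}\bigl|1-\zeta(x)^3Q_{G(x)}(z)\bigr|^q\,dz\,dx.
\]
By \eqref{gain} and continuity, $\int_{\mathbb T^m}|1-Q_{G(x)}|^q\,dz\leq1-3\gamma$ on $B$ whenever $B$ is small enough. For any such $B$, choose first $\zeta$ close to $1$ in $L^1(B)$, and then $\epsilon$ small. This gives
\begin{equation}\label{ball}
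\int_B|\Delta_\infty^Nu_\epsilon|^q\,dx\leq(1-2\gamma)\int_B|f|^q\,dx.
\end{equation}

\medskip
\noindent\textbf{Step 3.}
Step 2 applies to all sufficiently small balls around each point of $V$. By Vitali's covering theorem, finitely many disjoint balls of this kind carry at least half of $\int_{B_1}|f|^q$. Modify $u$ in each of them as in Step 2. The closures of these balls avoid $0$ and $\partial B_1$, so the resulting function $\hat u$ belongs to $\mathcal U$. Summing \eqref{ball} gives \eqref{step}, and iterating \eqref{step} proves the theorem.
\end{proof}

\end{document}
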